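\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\I}{{\mathbf 1}}
\nc{\bN}{{\mathbf N}}
\nc{\bM}{{\mathbf M}}
\nc{\bK}{{\mathbf K}}
\nc{\cX}{{\mathcal X}}
\nc{\cP}{{\mathcal P}}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BX}{{\mathbb X}}
\nc{\BT}{{\mathbb T}}
\nc{\BP}{{\mathbb P}}
\nc{\BE}{{\mathbb E}}
\nc{\bx}{{\mathbf x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title{A characterization of Markov sets\\ for Poisson and Gibbs processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
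\maketitle

\begin{abstract}
\noindent
Let $\eta$ be a Poisson process on a Borel space and let $Z$ be a set
depending on $\eta$. Last and Molchanov proved that the spatial Markov
property holds at $Z$ if $Z$ is finitely insertion tolerant. We show that,
up to null sets, this condition is also necessary, and we extend the
equivalence to Gibbs processes with a positive Papangelou intensity.
Poisson Markov sets are exactly the almost sure limits of bounded stopping
sets, and they can be recognized by adding two points to $\eta$. For a
monotone hull, one Efron type identity of order at least two is equivalent
to the Markov property. We also show that a Markov set agrees with a
stopping set, up to null sets, if it contains finitely many points of
$\eta$. The same holds for the complement of the convex hull, with the
vertices added, of an arbitrary Poisson process in $\R^d$.
\end{abstract}

\section{Introduction}

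Let $P$ be the convex hull of a Poisson process in $\R^d$ with a finite
diffuse intensity measure $\lambda$. Once the vertices of $P$ are known, the
other points form a Poisson process in $P$. This spatial Markov property
explains the Poisson forms of the identities of Efron \cite{Efron} and
Buchta \cite{Buchta}. If $I$ is the number of points which are not
vertices, then
\begin{equation}\label{e:intro}
  \BE[I(I-1)\cdots(I-k+1)]=\BE\lambda(P)^k,\quad k\in\N;
\end{equation}
see \cite{BR}.

The Markov property has been proved for increasingly general random sets
$Z$. The theory for compact stopping sets goes back to \cite{Zuyev}. On a
general Borel space, stopping sets with finitely many Poisson points and
their increasing limits were treated in \cite{LPY}, and hull operators in
\cite{LM25}. Arbitrary stopping sets were covered independently by Khezeli
\cite{Khezeli} and by Last and Molchanov \cite{LM26}. The most general
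result known to us is \cite[Theorem~2.2]{LM26}. It applies whenever $Z$ is
finitely insertion tolerant, that is, unaffected by adding or deleting
finitely many points outside $Z$. All these conditions are sufficient ones.
For random times, a converse to the strong Markov property is due to Knight
and Maisonneuve \cite{KM}.

In this paper we determine all Markov sets of a Poisson process.
Theorem~\ref{t:main} in Section~\ref{s:markov} shows that $Z$ is Markov if
and only if it satisfies two relations, almost everywhere, which involve one
and two added points. The main step is to prove that such a set can be
changed on null sets so that it becomes finitely insertion tolerant at
\emph{every} configuration. It follows that Markov sets are the almost sure
limits of bounded stopping sets. The correction uses density points, an idea
taken from the measure theoretic removal lemmas in \cite{ES,Petrov}. Here it
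has to be carried out for infinite configurations, consistently under the
addition of points.

Section~\ref{s:efron} reverses the implication that leads to
\eqref{e:intro}. For a monotone hull, the identity for a single $k\ge2$
implies the Markov property, and hence the identities of all orders.

Section~\ref{s:versions} asks when a Markov set is a stopping set up to null
sets. We prove this for sets with finitely many Poisson points, and for
finitely insertion tolerant hulls with finite Carath\'eodory numbers.
Section~\ref{s:convex} applies the second result to convex hulls. It shows
that one may condition on the vertices alone for every intensity measure.
In \cite[Theorem~9.3]{LM26} this was proved for hulls that are closed and
free of lines.

Section~\ref{s:gibbs} extends \cite[Theorem~2.2]{LM26} to all Gibbs
processes, and its converse to those with a positive Papangelou intensity.
The examples in Section~\ref{s:examples} show that several hypotheses cannot
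be omitted. A deterministic lemma used throughout is proved in Appendix~A.

\section{Markov sets and insertion tolerance}\label{s:markov}

Let $(\BX,\cX)$ be a Borel space with a fixed sequence of measurable sets
$B_n\uparrow\BX$. Subsets of some $B_n$ are called \emph{bounded}. Let $\bM$
be the space of measures which are finite on each $B_n$, and let
$\bN\subset\bM$ consist of the counting measures. With the $\sigma$-algebras
generated by the evaluation maps, both are Borel spaces; see
\cite[Theorem~1.5]{Kal}. We write $\nu_B$ for the restriction of $\nu$ to
$B$, and $x\in\mu$ if $\mu\{x\}>0$. For $\bx\in\BX^k$ put
$\delta_\bx:=\delta_{x_1}+\cdots+\delta_{x_k}$. The law of a Poisson process
with intensity measure $\nu$ is denoted by $\Pi_\nu$.

Fix $\lambda\in\bM$ and a Poisson process $\eta$ with law $\Pi_\lambda$. For
measurable $F\ge0$ the Mecke equation and its multivariate form
\cite[Section~4]{LP} state that
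\begin{align}
  \BE\int F(x,\eta-\delta_x)\,\eta(dx)&=\BE\int F(x,\eta)\,\lambda(dx),
  \label{e:mecke}\\
  \BE\int F(\bx,\eta)\,\eta^{(k)}(d\bx)
  &=\BE\int F(\bx,\eta+\delta_\bx)\,\lambda^k(d\bx),\label{e:mmecke}
\end{align}
where $\eta^{(k)}$ is the $k$-th factorial measure. On $\bN\times\BX^k$,
``almost every'' refers to $\Pi_\lambda\otimes\lambda^k$. We record two
immediate consequences of \eqref{e:mecke}.
\begin{enumerate}
\item[(N1)] If $A\subset\bN$ is null, then $\mu+\delta_x\notin A$ for almost
  every $(\mu,x)$.
\item[(N2)] If $A\subset\bN\times\BX$ is null, then almost surely
  $(\eta-\delta_x,x)\notin A$ for all $x\in\eta$.
\end{enumerate}

Our terminology follows \cite{LM26}. The \emph{hull} associated with a map
$Z\colon\bN\to\cX$ is $[\mu]:=\BX\setminus Z(\mu)$. All such maps are assumed
to be graph measurable, which means that
\[
  h(\mu,x):=\I\{x\in[\mu]\}
\]
is jointly measurable. We call $Z$ a \emph{stopping set} if $Z(\nu)=Z(\mu)$
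whenever $\nu$ agrees with $\mu$ on $Z(\mu)$. We call $Z$ \emph{finitely
insertion tolerant} if, for $\mu\in\bN$ and finite $\psi\in\bN$, each of the
conditions $\psi(Z(\mu))=0$ and $\psi(Z(\mu+\psi))=0$ implies
$Z(\mu+\psi)=Z(\mu)$. Adding or removing the points of $\psi$ one by one, we
see that it is enough to check this for $\psi=\delta_x$. Every stopping set
is finitely insertion tolerant.

Write $\eta_Z,\eta_{Z^c},\lambda_Z,\lambda_{Z^c}$ for the restrictions of
$\eta$ and $\lambda$ to $Z(\eta)$ and to $[\eta]$, and put
$H(\mu):=(\mu_{Z(\mu)},\lambda_{Z(\mu)})$. Then $Z$ is a \emph{Markov set}
if
\begin{equation}\label{e:markov}
  \BP(\eta_{Z^c}\in\cdot\mid\eta_Z,\lambda_Z)=\Pi_{\lambda_{Z^c}}
  \quad\text{a.s.}
\end{equation}
The stronger property
\begin{equation}\label{e:smp}
  \BP(\eta_{Z^c}\in\cdot\mid\eta_Z)=\Pi_{\lambda_{Z^c}}\quad\text{a.s.}
\end{equation}
holds if and only if $Z$ is Markov and $\lambda_Z$ is almost surely a
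measurable function of $\eta_Z$. By \cite[Theorem~2.2]{LM26}, every finitely
insertion tolerant set is Markov. A stopping set satisfies \eqref{e:smp},
because $Z(\eta)=Z(\eta_Z)$.

We call $Z'$ a \emph{version} of $Z$ if
$(\eta+\lambda)(Z(\eta)\triangle Z'(\eta))=0$ almost surely. Equivalently,
$\eta_Z=\eta_{Z'}$ and $\lambda_Z=\lambda_{Z'}$ almost surely. Neither
\eqref{e:markov} nor \eqref{e:smp} distinguishes between versions, whereas
insertion tolerance can be destroyed by changing $Z$ at one configuration.
A converse to \cite[Theorem~2.2]{LM26} can therefore hold only up to
versions.

We begin with a statement that involves no null sets.

\begin{proposition}\label{p:limit}
If $Z$ is finitely insertion tolerant, then $Z_n(\mu):=Z(\mu)\cup B_n^c$ is
a stopping set for each $n$. Hence the finitely insertion tolerant sets are
exactly the pointwise limits of stopping sets, and the limit can be taken to
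be decreasing.
\end{proposition}
\begin{proof}
Let $\beta:=\mu_{Z_n(\mu)}$. The measure $\mu-\beta$ is finite and vanishes
on $Z(\mu)$, so $Z(\beta)=Z(\mu)$. If $\nu$ agrees with $\mu$ on $Z_n(\mu)$,
then $\nu-\beta$ is finite and vanishes on $Z(\beta)$, so
$Z(\nu)=Z(\beta)=Z(\mu)$. Clearly $Z_n\downarrow Z$. Conversely, limits of
stopping sets are finitely insertion tolerant by \cite[Lemma~B.3]{LM26} or
by Lemma~\ref{l:limit}.
\end{proof}

The next theorem is our main result. For hulls coming from a generator,
pointwise relations like \eqref{e:b} appear in \cite[Lemma~2.8]{LM25}.

\begin{theorem}\label{t:main}
For a graph measurable $Z\colon\bN\to\cX$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $Z$ is a Markov set.
\item[\rm(ii)] For almost every $(\mu,x)$ and almost every $(\mu,x,y)$,
  respectively,
  \begin{gather}
    x\in[\mu]\iff x\in[\mu+\delta_x],\label{e:a}\\
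    x,y\in[\mu]\iff x,y\in[\mu+\delta_x]\iff
    x,y\in[\mu+\delta_x+\delta_y].\label{e:b}
  \end{gather}
\item[\rm(iii)] $Z$ has a finitely insertion tolerant version.
\item[\rm(iv)] $Z$ has a version which is the intersection of a decreasing
  sequence of stopping sets.
\item[\rm(v)] There are stopping sets $S_j$, each contained in a
  deterministic bounded set, such that almost surely
  $\I\{x\in S_j(\eta)\}\to\I\{x\in Z(\eta)\}$ for $(\eta+\lambda)$-almost
  every $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $G\ge0$ be measurable on
$\BX\times\bN\times(\bN\times\bM)$. Given $H(\eta)$, apply \eqref{e:mecke} to
the Poisson process $\eta_{Z^c}$. This yields
\[
  \BE\int h(\eta,x)\,G(x,\eta-\delta_x,H(\eta))\,\eta(dx)
  =\BE\int h(\eta,x)\,G(x,\eta,H(\eta))\,\lambda(dx).
\]
We can also apply \eqref{e:mecke} for $\eta$ itself to the left-hand side.
Hence
\begin{multline}\label{e:balance}
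  \BE\int h(\eta+\delta_x,x)\,G(x,\eta,H(\eta+\delta_x))\,\lambda(dx)\\
  =\BE\int h(\eta,x)\,G(x,\eta,H(\eta))\,\lambda(dx).
\end{multline}
Functions $G$ that do not depend on the last argument give \eqref{e:a}. The
choice $G(x,\mu,w):=\I\{w\ne H(\mu)\}$ makes the right-hand side vanish.
Therefore, for almost every $(\mu,x)$,
\begin{equation}\label{e:H}
  x\in[\mu]\quad\Longrightarrow\quad H(\mu+\delta_x)=H(\mu).
\end{equation}

Take $(\mu,x)$ satisfying \eqref{e:a} and \eqref{e:H}. If $x\notin[\mu]$,
the first two statements in \eqref{e:b} are false. If $x\in[\mu]$, then
$[\mu]$ and $[\mu+\delta_x]$ both contain $x$ and differ by a $\lambda$-null
set. This proves the first equivalence in \eqref{e:b}.

By (N1), for almost every $(\mu,x,y)$ we may use \eqref{e:a} and \eqref{e:H}
at $(\mu+\delta_x,y)$. If $y\notin[\mu+\delta_x]$, the last two statements
in \eqref{e:b} are false. Otherwise $y$ lies in both hulls, and the
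configurations $\mu+\delta_x$ and $\mu+\delta_x+\delta_y$ have the same
restriction to their respective sets $Z$. Since both configurations charge
$x$, this point lies in both hulls or in neither. This proves the second
equivalence.

(ii)$\Rightarrow$(iii). Let $C_1,C_2,\dots$ generate $\cX$, and let $\cP_m$
be the finite partition of $B_m$ generated by $C_1,\dots,C_m$ and
$B_1,\dots,B_m$. Let $N$ be the union of all cells of all the $\cP_m$ that
have $\lambda$-measure zero. Then $\lambda(N)=0$. For $x\in B_m\setminus N$
let $\pi_m(x,\cdot)$ be the normalized restriction of $\lambda$ to the cell
of $\cP_m$ containing $x$. For $\mu\in\bN$ let
\[
  K_m(\mu,\cdot):=\BP\big(\eta\in\cdot\mid
  \eta(C)=\mu(C\setminus N)\text{ for all }C\in\cP_m\big).
\]
The conditioning event has positive probability for every $\mu$. Under
$K_m(\mu,\cdot)$, each cell $C$ contains $\mu(C\setminus N)$ independent
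points distributed according to the normalized $\lambda_C$, and $B_m^c$
carries an independent Poisson process. Consequently, for
$x\in B_m\setminus N$,
\begin{equation}\label{e:consistent}
  K_m(\mu+\delta_x,\cdot)
  =\iint\I\{\nu+\delta_u\in\cdot\}\,K_m(\mu,d\nu)\,\pi_m(x,du).
\end{equation}
Define
\[
  p_m(\mu,x):=\iint h(\nu,u)\,K_m(\mu,d\nu)\,\pi_m(x,du),
  \quad x\in B_m\setminus N,
\]
and $p_m(\mu,x):=0$ for all other $x$. We claim that for all $\mu\in\bN$ and
$x,y\in B_m$,
\begin{equation}\label{e:ineq}
  |p_m(\mu+\delta_x,y)-p_m(\mu,y)|\le1-p_m(\mu,x)
  \le2\big(1-p_m(\mu+\delta_x,x)\big).
\end{equation}
Both inequalities are trivial if $x\in N$, and the first is trivial if
$y\in N$. So let $x,y\notin N$, and take independent $\chi,X,Y$ with laws
$K_m(\mu,\cdot)$, $\pi_m(x,\cdot)$ and $\pi_m(y,\cdot)$. Their joint law is
absolutely continuous with respect to $\Pi_\lambda\otimes\lambda^2$, so (ii)
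applies to them almost surely. On the event $\{X\in[\chi]\}$, which has
probability $p_m(\mu,x)$, relations \eqref{e:a} and \eqref{e:b} give
$h(\chi+\delta_X,Y)=h(\chi,Y)$. By \eqref{e:consistent} the expectations of
these two variables are $p_m(\mu+\delta_x,y)$ and $p_m(\mu,y)$. The first
inequality follows.

For the second inequality take $y=x$. Each of the events
$\{Y\in[\chi+\delta_X]\}$ and $\{X\in[\chi+\delta_Y]\}$ has probability
$p_m(\mu+\delta_x,x)$. By (N1) we may use \eqref{e:a} at
$(\chi+\delta_X,Y)$ and at $(\chi+\delta_Y,X)$. On the intersection of the
two events we thus have $X,Y\in[\chi+\delta_X+\delta_Y]$, and then
$X\in[\chi]$ by \eqref{e:b}. This proves \eqref{e:ineq}.

By Lemma~\ref{l:limit}, the set
\begin{equation}\label{e:tilde}
  \tilde Z(\mu):=\{x\in\BX:p_m(\mu,x)\not\to1\}
\end{equation}
is finitely insertion tolerant. It remains to see that it is a version of
$Z$. Equip $\bN\times B_n$ with the finite measure
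$\Pi_\lambda\otimes\lambda_{B_n}$. For $m\ge n$, the function $p_m$ is a
conditional expectation of $h$ given the counts $(\mu(C))_{C\in\cP_m}$ and
the cell containing $x$. These $\sigma$-algebras increase and generate the
product $\sigma$-algebra. By martingale convergence, $p_m\to h$ almost
everywhere. Hence $\lambda_{\tilde Z}=\lambda_Z$ almost surely. As both sets
satisfy \eqref{e:a}, the statements $x\in Z(\mu+\delta_x)$ and
$x\in\tilde Z(\mu+\delta_x)$ are equivalent for almost every $(\mu,x)$. Now
(N2) gives $\eta_{\tilde Z}=\eta_Z$ almost surely.

The implication (iii)$\Rightarrow$(i) is \cite[Theorem~2.2]{LM26}; another
proof is contained in that of Theorem~\ref{t:gibbs}. The equivalence of (iii)
and (iv) is Proposition~\ref{p:limit}. Under (v), the set $\limsup_jS_j$ is a
version of $Z$, and it is finitely insertion tolerant by
Lemma~\ref{l:limit}.

(iii)$\Rightarrow$(v). We may assume that $Z$ is finitely insertion
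tolerant. For fixed $\nu\in\bN$ put
\[
  S_{m,\nu}(\mu):=B_m\cap Z(\mu_{B_m}+\nu_{B_m^c}).
\]
The first part of the proof of Proposition~\ref{p:limit} shows that this is
a stopping set. Let $\eta'$ be an independent copy of $\eta$ and let
$g_m(x):=\BE[h(\eta,x)\mid\eta_{B_m}]$. By martingale convergence, for each
$x$,
\[
  d_m(x):=\BP\big(h(\eta,x)\ne h(\eta_{B_m}+\eta'_{B_m^c},x)\big)
  =2\,\BE[g_m(x)(1-g_m(x))]\to0 .
\]
Choose a finite measure $\bar\lambda$ equivalent to $\lambda$, and
$m_j\uparrow\infty$ with $\sum_j\int d_{m_j}\,d\bar\lambda<\infty$. By the
Borel--Cantelli lemma and Fubini's theorem there is a $\nu$ such that
$S_j:=S_{m_j,\nu}$ satisfies $\I\{x\in S_j(\mu)\}\to\I\{x\in Z(\mu)\}$ for
almost every $(\mu,x)$. All these sets satisfy \eqref{e:a} everywhere, so
(N2) gives the convergence at the points of $\eta$ as well.
\end{proof}

The sets $Z_n$ also explain why $\lambda_Z$ occurs in \eqref{e:markov}.

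\begin{proposition}\label{p:tail}
Let $Z$ be finitely insertion tolerant and $Z_n:=Z\cup B_n^c$. Then, up to
null sets, $\bigcap_n\sigma(\eta_{Z_n})=\sigma(\eta_Z,\lambda_Z)$. In
particular, \eqref{e:smp} holds if and only if this intersection equals
$\sigma(\eta_Z)$ up to null sets.
\end{proposition}
\begin{proof}
Put $\xi:=\eta_{Z^c}$. We have $\eta_{Z_n}=\eta_Z+\xi_{B_n^c}$ and
$Z(\eta_{Z_n})=Z(\eta)$. Hence
$\sigma(\eta_{Z_n})=\sigma(\eta_Z,\xi_{B_n^c})$, and this $\sigma$-algebra
contains $\sigma(\eta_Z,\lambda_Z)$. If $A$ belongs to the intersection, then
$\I_A=g_n(\eta_Z,\xi_{B_n^c})$ for each $n$, with measurable $g_n$. For fixed
$\kappa$, the function $\psi\mapsto\limsup_ng_n(\kappa,\psi_{B_n^c})$ is tail
measurable. By \eqref{e:markov} and Kolmogorov's zero--one law,
$\BP(A\mid\eta_Z,\lambda_Z)\in\{0,1\}$ almost surely.
\end{proof}

Thus the sufficient condition for \eqref{e:smp} in
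\cite[Proposition~2.5]{LM26}, measurably closed convergence, is also
necessary for the sequence $(Z_n)$. It amounts to exchanging a supremum and
an intersection of $\sigma$-algebras, a problem studied in \cite{vW}.

\section{Efron type identities for monotone hulls}\label{s:efron}

In this section the hull is \emph{monotone}, that is,
$[\mu]\subset[\mu+\delta_x]$ for all $\mu$ and $x$. No other structure is
assumed. We write $m^{(k)}:=m(m-1)\cdots(m-k+1)$.

\begin{theorem}\label{t:efron}
Let the hull be monotone and fix an integer $k\ge2$. For all $B\in\cX$ with
$\lambda(B)<\infty$,
\begin{equation}\label{e:efron}
  \BE\,\eta_{Z^c}(B)^{(k)}\ge\BE\,\lambda_{Z^c}(B)^k .
\end{equation}
The set $Z$ is Markov if and only if equality holds for $B=B_n$, $n\in\N$.
If $\lambda$ is finite, it is Markov if and only if equality holds for
$B=\BX$.
\end{theorem}
\begin{proof}
For $\mu\in\bN$ let $V_\mu$ be the set of $\bx\in\BX^k$ such that all $x_i$
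belong to $[\mu+\delta_\bx]$, but not all of them belong to $[\mu]$. By
\eqref{e:mmecke} and monotonicity, the left-hand side of \eqref{e:efron}
exceeds the right-hand side by $\BE\lambda^k(V_\eta\cap B^k)$. For a Markov
set the two sides agree, by the formula for the factorial moments of the
Poisson distribution.

Conversely, either of the equality assumptions gives $\lambda^k(V_\mu)=0$ for
$\Pi_\lambda$-almost every $\mu$. Fix such a $\mu$ and put
\[
  D:=\{x:x\in[\mu+\delta_x]\}\setminus[\mu],\qquad
  R:=\{(x,y):x,y\in[\mu+\delta_x+\delta_y]\}\setminus[\mu]^2 .
\]
Monotonicity yields $D^k\subset V_\mu$, so $\lambda(D)=0$. This is
\eqref{e:a}. If $(x,y_i)\in R$ for $i=1,\dots,k-1$, then
$(x,y_1,\dots,y_{k-1})\in V_\mu$, again by monotonicity. Hence
\[
  \int\lambda\big(\{y:(x,y)\in R\}\big)^{k-1}\,\lambda(dx)=0,
\]
and $\lambda^2(R)=0$ because $k\ge2$. So the last statement in \eqref{e:b}
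implies the first almost everywhere. By monotonicity the first implies the
second, and the second implies the last. Theorem~\ref{t:main} completes the
proof.
\end{proof}

Example~\ref{ex:efron} shows that both monotonicity and the restriction
$k\ge2$ are needed.

\section{Stopping versions of Markov sets}\label{s:versions}

A \emph{stopping version} of $Z$ is a version which is a stopping set. Its
existence implies \eqref{e:smp}. We give two conditions under which one
exists, and both rest on the following construction.

Let $Z$ be finitely insertion tolerant and define
\begin{gather*}
  q_m(\mu,x):=\int h(\mu+\nu_{B_m^c},x)\,\Pi_\lambda(d\nu),\qquad
  [\mu]_*:=\{x:q_m(\mu,x)\to1\},\\
  [\mu]^\circ:=\{x:x\in[\mu_{B_n}]_*\text{ for all sufficiently large }n\}.
\end{gather*}
Informally, $[\mu]_*$ is the hull of $\mu$ together with a Poisson process
that has been pushed to infinity. Let $Z_*$ and $Z^\circ$ be the complements
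of these hulls. For each $\nu$ the map $\mu\mapsto Z(\mu+\nu_{B_m^c})$ is
finitely insertion tolerant, so the same holds for $Z_*$ by
Lemma~\ref{l:limit}. The functions $\I\{x\in[\mu_{B_n}]_*\}$ satisfy
\eqref{e:ineq} as soon as $x\in B_n$, so it holds for $Z^\circ$ too.

Call $\kappa\in\bN$ \emph{stable} if $Z^\circ(\mu)=Z^\circ(\kappa)$ for every
$\mu\in\bN$ with $\mu_{Z^\circ(\kappa)}=\kappa$.

\begin{lemma}\label{l:stable}
Let $\bK\subset\bN$ be a measurable set of stable configurations, and let $E$
be the event that $\kappa:=\eta_Z$ satisfies
\begin{equation}\label{e:E}
  \kappa\in\bK,\qquad\lambda_{Z^\circ(\kappa)}=\lambda_Z,\qquad
  \kappa([\kappa]^\circ)=0 .
\end{equation}
There is a stopping set $S$ such that, almost surely on $E$, we have
$S(\eta)=Z^\circ(\eta_Z)$, $\eta_S=\eta_Z$ and $\lambda_S=\lambda_Z$.
\end{lemma}
\begin{proof}
Let $G$ be the measurable set of all $\mu$ for which
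$\kappa:=\mu_{Z^\circ(\mu)}$ belongs to $\bK$ and satisfies
$\mu_{Z^\circ(\kappa)}=\kappa$. Put $S:=Z^\circ$ on $G$ and $S:=\BX$
elsewhere. If $\mu\in G$, then $S(\mu)=Z^\circ(\kappa)$ by stability. Any
$\nu$ that agrees with $\mu$ on this set satisfies
$\nu_{Z^\circ(\kappa)}=\kappa$. Hence $Z^\circ(\nu)=Z^\circ(\kappa)$,
$\nu\in G$ and $S(\nu)=S(\mu)$. For $\mu\notin G$ there is nothing to check.
Thus $S$ is a stopping set.

Now let $\kappa:=\eta_Z$. The event $E$ belongs to
$\sigma(\eta_Z,\lambda_Z)$, and $\lambda_{Z^c}(Z^\circ(\kappa))=0$ on $E$. By
\eqref{e:markov}, $\eta_{Z^c}(Z^\circ(\kappa))=0$ almost surely on $E$.
Together with $\kappa([\kappa]^\circ)=0$, this gives
$\eta_{Z^\circ(\kappa)}=\kappa$. By stability, $\eta\in G$ and
$S(\eta)=Z^\circ(\kappa)$. The assertion follows.
\end{proof}

\begin{theorem}\label{t:finite}
Let $Z$ be a Markov set. There is a stopping set $S$ such that
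$\eta_S=\eta_Z$ and $\lambda_S=\lambda_Z$ almost surely on
$\{\eta_Z(\BX)<\infty\}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:main} we may assume that $Z$ is finitely insertion
tolerant. Let $\bK$ be the set of finite configurations. For $\kappa\in\bK$
we have $Z^\circ(\kappa)=Z_*(\kappa)$. If $\mu_{Z_*(\kappa)}=\kappa$, then
for large $n$ the measure $\mu_{B_n}$ is the sum of $\kappa$ and a finite
measure vanishing on $Z_*(\kappa)$. Hence $Z_*(\mu_{B_n})=Z_*(\kappa)$ for
large $n$, and $\kappa$ is stable. It remains to verify \eqref{e:E} almost
surely on $\{\eta_Z(\BX)<\infty\}$.

Put $c:=1-e^{-1}$. Computing $\BE e^{-\eta(B_n)}=e^{-c\lambda(B_n)}$ by means
of \eqref{e:markov} gives
\[
  \BE\exp[c\lambda_Z(B_n)-\eta_Z(B_n)]=1,
\]
which is a case of \cite[Theorem~5.8]{LM26}. By Fatou's lemma,
$\lambda_Z(\BX)<\infty$ almost surely on $\{\eta_Z(\BX)<\infty\}$.

Write $(\kappa,\rho):=(\eta_Z,\lambda_Z)$. Deleting the finitely many points
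of $\eta$ in $[\eta]\cap B_m$ does not change $Z$. So the restriction $\psi$
of $\eta_{Z^c}$ to $B_m^c$ satisfies
\begin{equation}\label{e:dagger}
  \lambda_{Z(\kappa+\psi)}=\rho,\qquad\kappa([\kappa+\psi])=0 .
\end{equation}
By \eqref{e:markov}, for almost every value of $(\kappa,\rho)$ and all $m$,
the relations \eqref{e:dagger} hold for almost every $\psi$ under the Poisson
law with intensity measure $(\lambda-\rho)_{B_m^c}$. Fix such a value with
$\kappa$ and $\rho$ finite, and write $\rho=\lambda_A$ with $A\in\cX$.

A Poisson process with intensity measure $\lambda_{B_m^c}$ is the sum of
independent ones with intensity measures $(\lambda-\rho)_{B_m^c}$ and
$\rho_{B_m^c}$. The second summand vanishes with probability at least
$1-\varepsilon_m$, where $\varepsilon_m:=\rho(B_m^c)\to0$. Hence
\eqref{e:dagger} holds with probability at least $1-\varepsilon_m$ under the
Poisson law with intensity measure $\lambda_{B_m^c}$. By Fubini's theorem,
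\[
  |q_m(\kappa,x)-\I\{x\notin A\}|\le\varepsilon_m
  \quad\text{for $\lambda$-almost every }x,
\]
and $q_m(\kappa,x)\le\varepsilon_m$ for $x\in\kappa$. Letting $m\to\infty$,
we obtain $\lambda_{Z_*(\kappa)}=\rho$ and $\kappa([\kappa]_*)=0$. Now apply
Lemma~\ref{l:stable}.
\end{proof}

\begin{corollary}
Suppose that $\eta_Z(\BX)<\infty$ almost surely, as is the case for finite
$\lambda$. Then \eqref{e:markov}, \eqref{e:smp} and the existence of a
stopping version are equivalent.
\end{corollary}

This contains \cite[Corollary~2.6]{LM26}, where \eqref{e:smp} is proved for
decreasing limits of stopping sets with finitely many points.

Our second condition allows $\eta_Z$ to be infinite. We say that the hull has
\emph{finite Carath\'eodory numbers} if for each $x\in\BX$ there is
$k(x)\in\N$ such that, for all $\mu\in\bN$,
\begin{equation}\label{e:cara}
  x\in[\mu]\iff x\in[\alpha]\text{ for some $\alpha\in\bN$ with
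  $\alpha\le\mu$ and $\alpha(\BX)\le k(x)$.}
\end{equation}

\begin{theorem}\label{t:cara}
Let $Z$ be finitely insertion tolerant, and let its hull have finite
Carath\'eodory numbers. Then $Z$ has a stopping version. Almost surely, up to
an $(\eta+\lambda)$-null set,
\begin{equation}\label{e:formula}
  [\eta]=\bigcup\big\{[\alpha]_*:\alpha\le\eta_Z,\ \alpha(\BX)<\infty\big\}.
\end{equation}
\end{theorem}
\begin{proof}
In this proof $\alpha$ always denotes a finite configuration. By
\eqref{e:cara}, $\mu\le\nu$ implies $[\mu]\subset[\nu]$. Hence
$[\mu]_*\subset[\nu]_*$, and
\begin{equation}\label{e:union}
  [\mu]^\circ=\bigcup_{\alpha\le\mu}[\alpha]_* .
\end{equation}
If $\psi(Z^\circ(\kappa))=0$, then \eqref{e:union} and the finite insertion
tolerance of $Z^\circ$ give
\[
  [\kappa+\psi]^\circ=\bigcup_n[\kappa+\psi_{B_n}]^\circ=[\kappa]^\circ .
\]
So every $\kappa\in\bN$ is stable.

Put $T(\mu,\alpha):=\bigcap_m[\alpha+\mu_{B_m^c}]$, a decreasing
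intersection. We claim that for every $\mu$, with $\kappa:=\mu_{Z(\mu)}$,
\begin{equation}\label{e:chain}
  [\mu]\subset\bigcup_{\alpha\le\kappa}T(\mu,\alpha)
  \subset\bigcup_{\alpha\le\mu}T(\mu,\alpha)\subset[\mu].
\end{equation}
The last inclusion holds because $\alpha+\mu_{B_m^c}\le\mu$ for large $m$.
For the first, let $x\in[\mu]$. By finite insertion tolerance,
$x\in[\kappa_{B_m}+\mu_{B_m^c}]$ for every $m$. Choose
$\alpha_m\le\kappa_{B_m}+\mu_{B_m^c}$ with $x\in[\alpha_m]$ and
$\alpha_m(\BX)\le k(x)$. For $m\ge n$ the restriction of $\alpha_m$ to $B_n$
is one of the finitely many configurations below $\kappa_{B_n}$. A diagonal
argument yields a subsequence and an $\alpha\le\kappa$ such that, for each
$n$, the restriction of $\alpha_m$ to $B_n$ eventually equals $\alpha_{B_n}$.
In particular $\alpha(\BX)\le k(x)$. For each $n$ and all large $m$ in the
subsequence we have $\alpha_m\le\alpha+\mu_{B_n^c}$. Thus
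$x\in T(\mu,\alpha)$, and \eqref{e:chain} is proved.

For fixed $\alpha$ and $x$, the event $\{x\in T(\eta,\alpha)\}$ is a tail
event of probability $\lim_mq_m(\alpha,x)$. By the zero--one law it has
probability one if $x\in[\alpha]_*$, and probability zero otherwise. Hence
$\BE\lambda(T(\eta,\alpha)\triangle[\alpha]_*)=0$ for each $\alpha$. Since
$T(\eta+\delta_\bx,\alpha)=T(\eta,\alpha)$, equation \eqref{e:mmecke} gives
\[
  \BE\int\lambda\big(T(\eta,\delta_\bx)\triangle[\delta_\bx]_*\big)\,
  \eta^{(j)}(d\bx)=0,\quad j\in\N .
\]
So almost surely $T(\eta,\alpha)$ and $[\alpha]_*$ agree up to a
$\lambda$-null set for each of the countably many $\alpha\le\eta$. By
\eqref{e:union} and \eqref{e:chain}, the three sets $[\eta]$,
$[\eta_Z]^\circ$ and $[\eta]^\circ$ almost surely agree up to $\lambda$-null
sets.

Both $Z$ and $Z^\circ$ satisfy \eqref{e:a}, so (N2) shows that $Z^\circ$ is a
version of $Z$. Hence
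$\eta_Z([\eta_Z]^\circ)\le\eta_Z([\eta]^\circ)=0$ almost surely. Thus
\eqref{e:E} holds almost surely with $\bK=\bN$, and Lemma~\ref{l:stable}
yields both assertions.
\end{proof}

Example~\ref{ex:tree} shows that \eqref{e:smp} alone does not imply the
existence of a stopping version. We do not have an intrinsic description of
all Markov sets that possess one.

\section{Convex hulls}\label{s:convex}

Let $\BX=\R^d$. The sequence $(B_n)$ is arbitrary, so $\lambda$ may be any
$\sigma$-finite Borel measure. With $\supp\mu:=\{x:x\in\mu\}$, put
\[
  [\mu]:=\{x\in\R^d:x\in\conv(\supp\mu\setminus\{x\})\}.
\]
This is the convex hull of the points of $\mu$ with its vertices removed, and
$\partial\mu:=\mu_{Z(\mu)}$ is the restriction of $\mu$ to the vertices. The
set $Z$ is graph measurable and finitely insertion tolerant
\cite[Theorem~9.2]{LM26}, but it need not be a stopping set
\cite[Example~9.6]{LM26}.

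\begin{theorem}\label{t:convex}
For every $\lambda$, the set $Z$ has a stopping version. In particular,
$\lambda_{[\eta]}$ is almost surely a measurable function of $\partial\eta$,
and
\[
  \BP(\eta_{[\eta]}\in\cdot\mid\partial\eta)=\Pi_{\lambda_{[\eta]}}
  \quad\text{a.s.}
\]
\end{theorem}
\begin{proof}
By Carath\'eodory's theorem, \eqref{e:cara} holds with $k(x)=d+1$. Apply
Theorem~\ref{t:cara}.
\end{proof}

The hull is recovered from the vertices by \eqref{e:formula}. The sets
$[\alpha]_*$ depend on $\lambda$, and they supply the part of the hull which
is not spanned by vertices.

\begin{example}
Let $d=2$, and let $\lambda$ be the Lebesgue measure on the upper half-plane
plus a finite absolutely continuous measure on the lower one. If $\eta$ has
no point in the lower half-plane, its convex hull is almost surely the open
upper half-plane, which has no vertex. Otherwise the lowest point $v$ is the
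only vertex, and the convex hull consists of $v$ and the open half-plane
above it. In both cases the convex hull contains lines and is not closed.
\end{example}

\section{Gibbs processes}\label{s:gibbs}

Let $\gamma\colon\BX\times\bN\to[0,\infty)$ be measurable. A random element
$\zeta$ of $\bN$ is a \emph{Gibbs process} with Papangelou intensity $\gamma$
and reference measure $\lambda$ if it satisfies the Georgii--Nguyen--Zessin
equation
\begin{equation}\label{e:gnz}
  \BE\int F(x,\zeta-\delta_x)\,\zeta(dx)
  =\BE\int F(x,\zeta)\gamma(x,\zeta)\,\lambda(dx)
\end{equation}
for all measurable $F\ge0$; see \cite{NZ}. For $\gamma\equiv1$ this
characterizes the Poisson process \cite[Theorem~4.1]{LP}.

We call $Z$ a \emph{Markov set for $\zeta$} if, for almost every value
$(\kappa,\rho)$ of $H(\zeta)$, the conditional law of $\zeta_{[\zeta]}$ is
that of a Gibbs process with Papangelou intensity
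$(x,\psi)\mapsto\gamma(x,\kappa+\psi)$ and reference measure $\lambda-\rho$.
In this section, versions and null sets refer to the law of $\zeta$ instead
of $\Pi_\lambda$.

\begin{theorem}\label{t:gibbs}
Every finitely insertion tolerant set is a Markov set for every Gibbs process
$\zeta$. If $\gamma>0$ everywhere, then statements {\rm(i)--(iv)} of
Theorem~\ref{t:main} are equivalent for $\zeta$.
\end{theorem}
\begin{proof}
Equation \eqref{e:gnz} asserts the equality of two measures on
$\BX\times\bN$. The left one is finite on each of the sets
$B_n\times\{\psi:\psi(B_n)\le j\}$, which cover the space. So the equation
can be tested on a fixed countable family of functions. Moreover, given
$H(\zeta)$, the processes $\zeta$ and $\zeta_{[\zeta]}$ determine each other.
Hence $Z$ is Markov for $\zeta$ if and only if, for all measurable $G\ge0$,
\[
  \BE\int h(\zeta,x)\,G(x,\zeta-\delta_x,H(\zeta))\,\zeta(dx)
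  =\BE\int h(\zeta,x)\,G(x,\zeta,H(\zeta))\gamma(x,\zeta)\,\lambda(dx).
\]
By \eqref{e:gnz}, this is \eqref{e:balance} with $\zeta$ in place of $\eta$
and $\gamma(x,\zeta)\lambda(dx)$ in place of $\lambda(dx)$. For a finitely
insertion tolerant set the two integrands in \eqref{e:balance} coincide. This
proves the first assertion, and with it (iii)$\Rightarrow$(i).

Assume now that $\gamma>0$. Then \eqref{e:gnz} implies (N1) for $\zeta$, and
the proof of (i)$\Rightarrow$(ii) applies without change.
Proposition~\ref{p:limit} gives (iii)$\Leftrightarrow$(iv).

Suppose that (ii) holds, and let $B:=B_n$. Iterating \eqref{e:gnz}, we obtain
\begin{multline*}
  \BE[F(\zeta)\I\{\zeta(B)=k\}]\\
  =\frac1{k!}\,\BE\Big[\I\{\zeta(B)=0\}\int_{B^k}F(\zeta+\delta_\bx)
  \prod_{i=1}^k\gamma(x_i,\zeta+\delta_{x_1}+\cdots+\delta_{x_{i-1}})\,
  \lambda^k(d\bx)\Big].
\end{multline*}
The product is positive. Hence $\BP(\zeta(B)=0)>0$, and the law of $\zeta$
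has the same null sets as that of $\eta_B+\tau$, where $\tau$ is independent
of $\eta$ and has law $\BP(\zeta\in\cdot\mid\zeta(B)=0)$.

By Fubini's theorem, for almost every $\tau$ the map
$\mu\mapsto B\cap Z(\mu+\tau)$, defined for configurations $\mu$ on $B$,
satisfies (ii) for the Poisson process $\eta_B$. The set of such $\tau$ is
measurable. For these $\tau$, formula \eqref{e:tilde} on the space $B$, with
partitions not depending on $\tau$, gives a finitely insertion tolerant
version $Z_{n,\tau}$. For all other $\tau$ put $Z_{n,\tau}:=B$. Then
\[
  p_n(\mu,x):=\I\{x\in B\setminus Z_{n,\tau}(\mu_B)\},\qquad
  \text{where }\tau:=\mu_{B^c},
\]
is jointly measurable and satisfies \eqref{e:ineq} for $x\in B_n$. Almost
surely, $p_n(\zeta,x)=h(\zeta,x)$ for $(\zeta+\lambda)$-almost every
$x\in B_n$. Lemma~\ref{l:limit} therefore yields a finitely insertion
tolerant version of $Z$.
\end{proof}

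\section{Examples}\label{s:examples}

\begin{example}[Efron identities without the Markov property]\label{ex:efron}
Let $\lambda$ be the Lebesgue measure on $\BX=[0,1]$, and let
$[\mu]:=\{x:\mu(\BX\setminus\{x\})\ge1\}$. This hull is monotone and
satisfies \eqref{e:a}, so equality holds in \eqref{e:efron} for $k=1$. But
\eqref{e:b} fails for $\mu=0$ and $x\ne y$, so $Z$ is not Markov.

Next let $\BX=\{1,2\}$ and $\lambda\{1\}=\lambda\{2\}=\log2$. Put
$[\mu]:=\{1\}$ if exactly one site is occupied, and $[\mu]:=\{2\}$ otherwise.
Each site is occupied with probability $1/2$, so $[\eta]$ is independent of
$\eta\{1\}$, and it is also independent of $\eta\{2\}$. Given $\lambda_Z$
alone, $\eta_{Z^c}$ is thus Poisson with intensity measure $\lambda_{Z^c}$.
Hence equality holds in \eqref{e:efron} for all $k$ and $B$. Yet \eqref{e:a}
fails for $\mu=0$ and $x=2$.
\end{example}

\begin{example}[Minimal points]
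Let $\prec$ be a measurable strict partial order on $\BX$, and let $[\mu]$ be
the set of $x$ such that $y\prec x$ for some $y\in\mu$. Irreflexivity and
transitivity show that $Z$ is finitely insertion tolerant, and \eqref{e:cara}
holds with $k(x)=1$. By Theorem~\ref{t:cara}, \eqref{e:smp} holds given the
minimal points of $\eta$, even if $\eta$ contains infinite descending chains.
This covers the Pareto minimal points of any Poisson process in $\R^d$.
\end{example}

\begin{example}[Absence of a stopping version]\label{ex:tree}
Let $\BT$ be the rooted binary tree, and let $\eta^0$ be a Poisson process on
$\BT$ with mass $t:=\log(15/8)$ at each vertex. Let $Y(\mu)$ be the set of
vertices having a child from which an infinite descending ray without points
of $\mu$ starts. By \cite[Proposition~3.1]{LM26}, $Y$ is a pointwise limit of
stopping sets, and $Y(\eta^0)$ is not almost surely determined by $\eta^0_Y$.
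By K\"onig's lemma, $v\notin Y(\mu)$ if and only if $v\notin Y(\alpha)$ for
some finite $\alpha\le\mu$. So Theorem~\ref{t:cara} becomes false if $\alpha$
in \eqref{e:cara} is only required to be finite.

We now modify $Y$ so that \eqref{e:smp} holds. Let $\BX:=\BT\times\N_0$, with
mass $t$ at each point and with finite sets $B_n$. Write $\mu^0$ for the
restriction of $\mu$ to $\BT\times\{0\}$, viewed as a measure on $\BT$, and
put
\[
  Z(\mu):=\{(v,j):v\in Y(\mu^0),\ \mu\{(v,i)\}=0\text{ for }1\le i<j\}.
\]
This set is finitely insertion tolerant. For points on level $0$ this follows
from the same property of $Y$. For the other points it holds because each
column is inspected only up to its first occupied site. Almost surely,
$\eta_Z$ has exactly one atom in $\{v\}\times\N$ if $v\in Y(\eta^0)$, and none
otherwise. These atoms determine $Z(\eta)$, so \eqref{e:smp} holds.

Construct a second Poisson process $\tilde\eta$ as follows. On the positive
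levels it equals $\eta$. On level $0$ it is a conditionally independent copy
of $\eta^0$ given $\eta^0_Y$, chosen independently of the positive levels.
Then $\eta$ and $\tilde\eta$ almost surely agree on
$Z(\eta)\cap Z(\tilde\eta)$, while $Z(\eta)\ne Z(\tilde\eta)$ with positive
probability.

Suppose that $S$ is a stopping version of $Z$. As $\lambda$ charges every
point, $S(\eta)=Z(\eta)$ and $S(\tilde\eta)=Z(\tilde\eta)$ almost surely. Let
$\nu$ equal $\eta$ on $S(\eta)$ and $\tilde\eta$ elsewhere. Then $\nu$ also
agrees with $\tilde\eta$ on $S(\tilde\eta)$. Hence
$S(\eta)=S(\nu)=S(\tilde\eta)$ almost surely, a contradiction.
\end{example}

\begin{example}[Hard core interaction]
Let $\lambda$ be the counting measure on $\BX=\{1,2\}$ and let
$\gamma(x,\mu):=\I\{\mu=0\}$. The uniform law on $\{0,\delta_1,\delta_2\}$
satisfies \eqref{e:gnz}. Put $Z(\delta_i):=\{i\}$ for $i=1,2$, and
$Z(\mu):=\BX$ otherwise. Then $Z$ is Markov for this process, since
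$\zeta_{[\zeta]}=0$ and $\gamma(x,\delta_i+\psi)=0$. A finitely insertion
tolerant version would have to take both values $\{1\}$ and $\{2\}$ at
$\delta_1+\delta_2$. So the assumption $\gamma>0$ cannot be omitted from the
second part of Theorem~\ref{t:gibbs}.
\end{example}

\appendix
\refstepcounter{section}
\section*{Appendix \thesection: Limits of insertion tolerant sets}

The following lemma is an approximate form of \cite[Lemma~B.3]{LM26}.

\begin{lemma}\label{l:limit}
Let $p_m\colon\bN\times\BX\to[0,1]$, $m\in\N$, be measurable. Assume that for
all $\mu\in\bN$ and $x,y\in\BX$ the inequalities \eqref{e:ineq} hold for all
sufficiently large $m$. Then $Z(\mu):=\{x:p_m(\mu,x)\not\to1\}$ is finitely
insertion tolerant.

The assumption holds if each $p_m$ is the indicator function of the hull of a
finitely insertion tolerant set, or a mixture of such functions. In
particular, the upper limit of a sequence of finitely insertion tolerant sets
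is finitely insertion tolerant.
\end{lemma}
\begin{proof}
Graph measurability is clear. If $x\in[\mu+\delta_x]$, the second inequality
in \eqref{e:ineq} gives $x\in[\mu]$. If $x\in[\mu]$, the first gives
$p_m(\mu+\delta_x,y)-p_m(\mu,y)\to0$ for every $y$, so that
$[\mu+\delta_x]=[\mu]$. This proves the first assertion.

If $h$ belongs to a finitely insertion tolerant set, then
\[
  |h(\mu+\delta_x,y)-h(\mu,y)|\le1-h(\mu,x)=1-h(\mu+\delta_x,x).
\]
These relations imply \eqref{e:ineq} and are preserved by mixtures.
\end{proof}

\end{document}
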